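\documentclass[a4paper,reqno,oneside,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Hyp}{\mathbf{H}}
\newcommand{\sys}{\mathsf{sys}}
\newcommand{\teich}{\mathsf{Teich}}
\newcommand{\Sing}{\mathsf{Sing}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\hess}{Hess}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}[section]
\newtheorem{remark}{Remark}[section]

\title[]{Morse properties of the injectivity radius of hyperbolic surfaces at one or several points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the length of the shortest geodesic arc with endpoints among $n$ marked points of a hyperbolic surface, as a function over the Teichm\"uller space of the marked surface. For $n=1$ this is the systole of geodesic loops, which Gendulphe showed to be a topological Morse function outside a singular set. We prove that it is a topological Morse function everywhere, for every surface of finite type, and we list its critical points.

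The Morse property persists for two points on surfaces without boundary, and for three points on closed surfaces. None of these hypotheses can be dropped. The property fails for four points on every closed surface. On closed orientable surfaces of genus $g$, it fails for all pairs $(g,n)$ with $n\geq4$, with at most finitely many exceptions.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected surface of finite type with $\chi(S)<0$, orientable or not. We consider complete hyperbolic metrics $m$ on $S$ of finite area, with geodesic boundary components of prescribed lengths. Given an interior point $p$, the length $\sys_p(m)$ of the shortest geodesic loop at $p$ is a function over the Teichm\"uller space $\teich(S,p)$ of such metrics up to isotopy fixing $p$. When $\partial S$ is empty, it is twice the injectivity radius at $p$.

The maximum of $\sys_p$ was found by Bavard (\cite{Bav96}) for closed surfaces, and by DeBlois (\cite{DeB15}) for orientable surfaces with cusps. DeBlois (\cite{DeBloc}) and Gendulphe (\cite{Gen}) studied the local maxima. Gendulphe also took up the other critical points, using the theory of generalized systoles of Bavard (\cite{Bav97}) and Akrout (\cite{Akr}). His main theorem says that $\sys_p$ is a topological Morse function outside the set $\Sing(S,p)$ where some systolic loop is a closed geodesic. On that set the Hessian of a length function has a kernel, and his argument stops. We show that nothing needs to be removed.

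\begin{theorem}\label{thm:one}
For every $S$, the function $\sys_p$ is a topological Morse function on the whole of $\teich(S,p)$. A point is critical if and only if its systolic loops cut the surface into regular polygons, each with at most one cusp or boundary component. If there are $k$ systolic loops, the index is $k-1$.
\end{theorem}

This also corrects \cite[Theorem~1.1]{Gen}, which asserts that all points of $\Sing(S,p)$ are degenerate critical points. If a closed geodesic is the only systolic loop, then $\sys_p$ is locally smooth with nonzero differential, so the point is regular. The regular $4g$-gon with opposite sides glued gives a point of $\Sing(S,p)$ that is critical, but nondegenerate.

Now replace $p$ by a set $P$ of $n$ interior points. Let $\sys_P:\teich(S,P)\to\R$ be the length of the shortest nonconstant geodesic arc with endpoints in $P$. When $\partial S$ is empty, $\sys_P/2$ is the largest radius of a packing by equal disks centered at $P$. Upper bounds for this radius are known (see \cite{DeBmany}), but we know of no Morse theory for it when the metric varies. We call a point \emph{eutactic} if the differentials of the lengths of its systolic arcs satisfy a linear relation whose coefficients are all positive.

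\begin{theorem}\label{thm:three}
The function $\sys_P$ is a topological Morse function on $\teich(S,P)$ in each of the following cases:
\begin{enumerate}
\item $n=1$;
\item $n=2$ and $\partial S$ is empty;
\item $n=3$ and $S$ is closed.
\end{enumerate}
The critical points are the eutactic points. The index is the rank of the differentials of the lengths of the $k$ systolic arcs, and lies between $k-n$ and $k-1$.
\end{theorem}

The three thresholds are sharp, and on closed orientable surfaces the Morse property essentially never comes back.

\begin{theorem}\label{thm:sharp}
The function $\sys_P$ has degenerate critical points in the following cases:
\begin{enumerate}
\item $n=2$ and $S$ is the one-holed torus with boundary length $2$;
\item $n=3$ and $S$ is the once-punctured torus;
\item $n=4$ and $S$ is any closed surface;
\item $n\geq4$ and $S$ is closed orientable of genus $g\geq2$, except for at most finitely many pairs $(g,n)$.
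\end{enumerate}
\end{theorem}

We expect no exception in (4), but our proof is asymptotic and does not show this. We leave open:

\begin{question}
Does $\sys_P$ have a degenerate critical point for every closed surface and every $n\geq5$?
\end{question}

Let us explain the method. Akrout's theorem requires each length function to have a positive definite Hessian. We prove a variant (Lemma~\ref{lem:morse}) that involves only the nonnegative combinations of lengths with zero differential, and only their Hessians on a subspace. These combinations are called \emph{stresses}, as in the Morse theory of hard spheres (\cite{BBK}). Second order conditions on such combinations are used in \cite{OS} to detect local maxima.

A stress is the bending of a piecewise linear function $u$ on the surface. This is a form of Maxwell's correspondence. For closed orientable surfaces it appears, in terms of polyhedra in Minkowski space, in the works of Lam (\cite{Lam}) and Fillastre--Prosanov (\cite{FP}). We then compute the Hessian of a stress. The computation follows those made along Weil--Petersson geodesics by Wolf (\cite{Wolf}) for curves, and in \cite{KT,FP} for weighted graphs. Writing the result in terms of $u$ lets us keep the boundary lengths fixed.

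It turns out that a degeneracy can only come from a \emph{rattler}, that is, a marked point which carries no stress. A compact face needs a total angle of at least $4\pi$ to hold a rattler, and each marked point supplies $2\pi$. This explains the number three.

Part~1 contains the Morse lemma and the first and second variations. In Part~2 we prove Theorems~\ref{thm:one} and~\ref{thm:three}. In Part~3 we construct the degenerate points of Theorem~\ref{thm:sharp}.

\part{Stresses and their Hessians}

\section{Generalized systoles}

\subsection{Definitions}
A \emph{hole} of $S$ is a cusp or a boundary component. The projection $\teich(S,P)\to\teich(S)$ is a submersion, whose fibers are locally parametrized by the positions of the $n$ points. For $S$ closed, $\dim\teich(S,P)=2n-3\chi(S)$. We view the universal cover $\tilde S$ as a convex subset of the hyperbolic plane $\Hyp$, and we write $|xy|$ for the distance. The points of $P$ and their lifts are called \emph{marked}.

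An \emph{arc} is a nonconstant unoriented geodesic segment $e$ with endpoints in $P$. Its homotopy class defines a smooth function $\ell_e$ on $\teich(S,P)$. Near a given point, $\sys_P$ is the minimum of the lengths of the finitely many arcs that are \emph{systolic} (shortest) at that point.

A \emph{geodesic graph} is a finite union of arcs whose interiors are embedded, pairwise disjoint and disjoint from $P$. Its \emph{faces} are the components of its complement. Its \emph{lifted faces} are the components of the complement of its preimage in $\tilde S$. If two segments $[x,y]$ and $[a,b]$ of $\Hyp$ cross, then
\begin{equation}\label{eq:cross}
|xa|+|yb|<|xy|+|ab|.
\end{equation}
Hence the systolic arcs form a geodesic graph. If their length is $d$, they meet at angles at least equal to the angle $\alpha=\alpha(d)<\pi/3$ of the equilateral triangle of side $d$, which is given by $2\sin(\alpha/2)\cosh(d/2)=1$.

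Let $f$ be a continuous function on a manifold. A point is \emph{regular} if $f$ is a coordinate of some topological chart around it, and \emph{critical} otherwise. A critical point is \emph{nondegenerate of index $r$} if, in some topological chart centered there, $f$ equals $|b|^2-|a|^2$ up to a constant, with $a\in\R^r$ and $b$ the remaining coordinates. Such a point is isolated among critical points. We say that $f$ is a \emph{topological Morse function} if all its critical points are nondegenerate.

\subsection{A Morse lemma}
Let $f_1,\dots,f_k$ be smooth functions near $0\in\R^D$ that vanish at $0$, and set $f=\min f_i$. A \emph{stress} is a nonzero $\mu\in\R_{\geq0}^k$ with $\sum\mu_i\,\dd f_i(0)=0$. Let $I$ be the union of the supports of the stresses, and $J$ be its complement in $\{1,\dots,k\}$. We set $K=\bigcap_{i\in I}\ker\dd f_i(0)$.

\begin{lemma}\label{lem:morse}
Assume that, for every stress $\mu$, the Hessian of $\sum\mu_if_i$ at $0$ is positive definite on $K$. If $J\neq\emptyset$, then $0$ is a regular point of $f$. If $J=\emptyset$, it is a nondegenerate critical point of index $D-\dim K$.
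\end{lemma}

\begin{proof}
We use Gordan's alternative: finitely many linear forms are either all positive on some vector, or satisfy a nontrivial relation with nonnegative coefficients. By invariance of domain, a continuous injection of a neighborhood of $0$ into $\R^D$ is a chart.

If $I=\emptyset$, then $f$ increases strictly in some constant direction. The projection along this direction, together with $f$, is a chart. From now on $I\neq\emptyset$. Adding stresses, we get one with support $I$. We work in a small neighborhood of $0$, and $c,C$ denote positive constants.

\emph{Step 1: coordinates.} Write $\R^D=A\oplus K$, denote the points by $(a,b)$, and set $\rho=(|a|+|b|^2)^{1/2}$. For $i\in I$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
f_i=L_i(a)+q_i(b)+r_i,\qquad r_i=O(\rho^3),\quad\partial_ar_i=O(\rho),\quad\partial_br_i=O(\rho^2),
\end{equation}
with $L_i$ linear and $q_i$ quadratic. The $L_i$ span $A^*$ and satisfy a positive relation, so $\min_IL_i(a)\leq-c|a|$.

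For each $b\neq0$ there is $a$ with $L_i(a)+q_i(b)>0$ for all $i\in I$. Otherwise Gordan's alternative, applied to the forms $L_i(a)+sq_i(b)$ and $s$ in the variables $(a,s)$, would give a stress with $\sum\mu_iq_i(b)\leq0$. The condition on $a$ is open and convex. A partition of unity on the unit sphere of $K$ therefore gives a solution $a=\sigma(b)$ which is smooth outside $0$ and positively homogeneous of degree $2$.

We make the $C^1$ change of variables $a\mapsto a+\sigma(b)$. Then \eqref{eq:taylor} still holds, where the $q_i$ are now $C^1$, positively homogeneous of degree $2$, and satisfy $q_i\geq c|b|^2$.

Let $X=-a\,\partial_a+\Lambda b\,\partial_b$, with $\Lambda$ a large constant. If $i\in I$ and $f_i=f$ at some point, then $L_i(a)\leq-c|a|+C|b|^2+O(\rho^3)$ at that point, so
\begin{equation}\label{eq:lyap}
Xf_i=-L_i(a)+2\Lambda q_i(b)+O(\rho^3)\geq c\rho^2/2 .
\end{equation}

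\emph{Step 2: the case $J=\emptyset$.} By \eqref{eq:lyap}, $f$ increases strictly along the nonconstant orbits of $X$ in a small product of balls. Each orbit meets this product in an interval. In particular, away from the origin, $f<0$ on $A$ and $f>0$ on $K$.

The function $F=|b|^2-|a|^2$ satisfies $XF>0$ outside $0$. Its range on a nonconstant orbit is $(-\infty,0)$ if the orbit lies in $A$, is $(0,\infty)$ if it lies in $K$, and is $\R$ otherwise. So the orbit of $z$ contains a unique point $h(z)$ with $F(h(z))=f(z)$. The map $h$ is injective, and continuous outside $0$. As $z\to0$, both $F$ and the first integral $|a|^\Lambda|b|$ tend to $0$ at $h(z)$, so $h(z)\to0$. Thus $h$ is the required chart.

\emph{Step 3: the case $J\neq\emptyset$.} For $j\in J$ let $l_j$ be the restriction of $\dd f_j(0)$ to $K$. There is $v\in K$ with $l_j(v)\geq1$ for all $j\in J$. Otherwise a nontrivial nonnegative combination of the $\dd f_j(0)$ would lie in the span of the $\dd f_i(0)$, $i\in I$. Adding a large multiple of a stress with support $I$ would then give a stress whose support meets $J$.

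Take $\e>0$ small and $\delta=\e/(4\Lambda+2)$. Let $\zeta\in[0,1]$ be a Lipschitz function of $\min_Jl_j(b)/\rho$, equal to $1$ when this ratio is at least $-\delta$, and to $0$ when it is at most $-2\delta$. Outside $0$ we set
$$Y=\zeta X+\e\rho\,v .$$
For all $j\in J$ we have $Yf_j\geq(\e-2\Lambda\delta)\rho-C\rho^2>0$. Where $\zeta<1$ we have $f\leq-\delta\rho+C\rho^2$, whereas $f_i=O(\rho^2)$ for $i\in I$. So if $i\in I$ and $f_i=f$, then $\zeta=1$, and \eqref{eq:lyap} gives $Yf_i\geq(c/2-C\e)\rho^2>0$. Hence $f$ increases strictly along $Y$.

Fix $j_0\in J$ and write $b=tv+b'$ with $l_{j_0}(b')=0$. Where $\zeta\neq0$ we have $t\geq-2\delta\rho$. The conditions $a=0$ and $b'=0$ are invariant under $Y$, and
$$Yt\geq\frac{\e\rho}2,\qquad Y\frac{t}{|b'|}=\frac{\e\rho}{|b'|}\geq c\e,\qquad Y\frac t{|a|^{1/2}}=\frac{\zeta(\Lambda+\frac12)t+\e\rho}{|a|^{1/2}}\geq\frac\e2 .$$
Since $|Y\rho|\leq C\rho$, an orbit can tend to $0$ only in infinite time. If it does so in the future, then $t$ stays negative, and the last two inequalities force $a=b'=0$. The same holds in the past. So the two halves of the axis $\R v$ are the only orbits that tend to $0$.

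The field $Y/Yt$ is bounded, and locally Lipschitz outside $0$. Count the whole axis as one of its integral curves. Then every point near $0$ lies on exactly one integral curve, parametrized by $t$. By this uniqueness and Ascoli's theorem, the point $\pi(z)$ where the curve through $z$ meets $\{t=0\}$ depends continuously on $z$. The map $(\pi,f)$ is injective, hence is a chart.
\end{proof}

\section{Relations between the differentials of length functions}

\subsection{Liftings}
A function on $\Hyp$ is \emph{linear} if it is the restriction of a linear form in the hyperboloid model. Such a function satisfies $\Delta u=2u$, and its normal derivative along any geodesic is constant. If it vanishes on a geodesic, or is invariant under a nontrivial translation along it, then it is a multiple of the hyperbolic sine of the signed distance to that geodesic. If it is invariant under $z\mapsto z+1$ in the upper half-plane, then it is a multiple of $1/\mathrm{Im}\,z$.

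A \emph{lifting} of a geodesic graph $G$ is a continuous function $u$ on $S$ that is linear on each lifted face. It vanishes on $\partial S$ and tends to $0$ in the cusps. Its \emph{bending} $\mu_e$ along an edge $e$ is minus the sum of its derivatives in the two normal directions leaving $e$. This is a constant, and in the interior of $S$
\begin{equation}\label{eq:lap}
2u-\Delta u=\sum_e\mu_e\delta_e,
\end{equation}
where $\delta_e$ is the length measure on $e$. A \emph{relation} on $G$ is a family of real numbers $(\mu_e)$ such that $\sum\mu_e\,\dd\ell_e=0$ at the given point of $\teich(S,P)$.

\begin{proposition}\label{prop:maxwell}
The bending is an isomorphism from the space of liftings of $G$ onto the space of relations on $G$.
\end{proposition}

\begin{proof}
It is injective, because no nonzero linear function is invariant under $\pi_1(S)$.

Assume first that $S$ is orientable. We use two classical facts (\cite{Gol,Wol}). The tangent space to $\teich(S)$ consists of the classes in $H^1(\pi_1(S);\mathfrak{sl}_2(\R))$ that are trivial on each peripheral subgroup. The twists along simple closed geodesics $\gamma$ span this space, and the differentials $\dd\ell_\gamma$ span its dual. We identify linear functions with Killing fields by rotating their gradients through $\pi/2$.

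Let $(\mu_e)$ be any family of real numbers, and $L=\sum\mu_e\ell_e$. The form $\dd L$ vanishes on the motions of the marked points if and only if
\begin{equation}\label{eq:bal}
\sum\mu_eT_e=0\quad\text{at each marked point,}
\end{equation}
where $T_e$ runs over the outgoing unit tangent vectors of $G$. This says that the prescribed jumps of linear functions add up to zero around each vertex. So \eqref{eq:bal} holds if and only if there is a continuous function $\tilde u$ on $\tilde S$, linear on the lifted faces, with bendings $\mu_e$.

Assume \eqref{eq:bal}. Then $\tilde u$ is unique up to a linear function, and $\tau(\gamma)=\tilde u\circ\gamma^{-1}-\tilde u$ is a cocycle with values in linear functions. A lifting with bending $\mu$ exists if and only if $[\tau]=0$. As $G$ avoids a neighborhood of the holes, $[\tau]$ is trivial on peripheral subgroups, so it is tangent to $\teich(S)$.

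For a simple closed geodesic $\gamma$, the number $\dd\ell_\gamma([\tau])$ is, up to sign, the normal derivative of $\tau(\gamma)$ along the axis of $\gamma$. Adding the jumps over one period, we find $\pm\sum\mu_e\cos\theta$. Here the sum runs over the crossings of $\gamma$ with $G$, and $\theta$ is the angle from $\gamma$ to the edge. If $\gamma$ contains vertices, we attach them to one of its sides. Up to sign, this sum is also the derivative of $L$ along the twist about $\gamma$. Therefore $[\tau]=0$ if and only if $\dd L=0$.

If $S$ is nonorientable, we pass to the orientation cover. The tangent vectors to $\teich(S,P)$ are the invariant ones upstairs, and an invariant covector that vanishes on them is zero. So the relations on $G$ are the invariant relations upstairs. By injectivity, these correspond to the invariant liftings.
\end{proof}

\subsection{The support of a nonnegative relation}
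We denote by $G_\mu$ the union of the edges with $\mu_e\neq0$.

\begin{proposition}\label{prop:fill}
Let $\mu$ be a nonzero nonnegative relation, and $u$ be its lifting. Then $u>0$ in the interior of $S$. The lifted faces of $G_\mu$ are convex, and each face is a disk with at most one hole. The graph $G_\mu$ is connected, and $\chi(G_\mu)<0$. Any lifting of $G_\mu$ is determined by its values at the vertices.
\end{proposition}

\begin{proof}
By \eqref{eq:lap} we have $\Delta u\leq2u$. As $u$ is nonzero and vanishes at the holes, the strong minimum principle gives $u>0$. By \eqref{eq:bal} the angles of the faces are at most $\pi$, so the lifted faces are convex.

The stabilizer of a lifted face fixes a nonzero linear function, so it is trivial or cyclic. If it contains a parabolic element, then the face contains a horoball by convexity. If it contains a hyperbolic translation, then the closed face contains its axis. Since $u$ vanishes on this axis, the axis lies in $\partial\tilde S$. So each face is a disk with at most one hole. It follows that $G_\mu$ is connected and that $\chi(G_\mu)\leq\chi(S)$.

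A face without hole has three noncollinear vertices. On a face with a hole, a lifting is a multiple of $u$. The last assertion follows.
\end{proof}

\section{The Hessian of a relation}

\subsection{Orientable surfaces without boundary}
In this paragraph $S$ is orientable and $\partial S$ is empty. A tangent vector to $\teich(S)$ is represented by a unique harmonic Beltrami differential. We view it as a bounded field $B$ of traceless symmetric endomorphisms satisfying the Codazzi equation $(\nabla_XB)Y=(\nabla_YB)X$. Let $\pm\beta$ be its eigenvalues, and let $m_t$ be the complete hyperbolic metric conformal to
$$h_t=m\big((1+tB)\cdot,(1+tB)\cdot\big).$$
By the Ahlfors--Bers theorem, $m_t$ depends smoothly on $t$. Each tangent vector $\xi$ to $\teich(S,P)$ is the velocity of a unique path of the form $(m_t,(\exp_p tv_p)_{p\in P})$. We write $\xi=(B,v)$.

Along an arc $e$, we denote by $T$ and $N$ the unit tangent and normal vectors, and by a prime the covariant derivative. Let $V$ be the variation field of the $m_t$-geodesic that joins the moving endpoints. It equals $v_p$ at an endpoint $p$.

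\begin{proposition}\label{prop:hess}
Let $\mu$ be a relation, of any sign, with lifting $u$. Then
$$\hess\Big(\sum_e\mu_e\ell_e\Big)(\xi,\xi)=\sum_e\mu_e\int_e\big(\langle V'+BT,N\rangle^2+\langle V,N\rangle^2\big)+2\int_Su\beta^2 .$$
\end{proposition}

\begin{proof}
Write $m_t=e^{2\phi_t}h_t$. By the Codazzi equation, $h_t$ has curvature $-1/(1-t^2\beta^2)$. The Schwarz lemma (\cite{Yau}), applied in both directions, gives $1\leq e^{2\phi_t}\leq(1-t^2\sup\beta^2)^{-1}$. So locally $\phi_t=t^2w+O(t^3)$, with $w$ bounded on $S$. At order two, the curvature equation reads
$$2w-\Delta w=\beta^2 .$$
By interior elliptic estimates $\nabla w$ is bounded too. As $u$ and $\nabla u$ decay in the cusps, Green's formula and \eqref{eq:lap} give
\begin{equation}\label{eq:green}
\sum_e\mu_e\int_ew=\int_Su\beta^2 .
\end{equation}

The curve $c_t=\exp(tV)$ has the same endpoints as the $m_t$-geodesic, and differs from it by $O(t^2)$. So their lengths agree up to order two. After parallel transport along $t\mapsto c_t(s)$, the Jacobi equation gives
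$$(1+tB)c_t'=T+t(V'+BT)+t^2\Big(\tfrac12|V|^2T-\tfrac12\langle V,T\rangle V+BV'+(\nabla_VB)T\Big)+O(t^3).$$
By the Codazzi equation, $BV'+(\nabla_VB)T=(BV)'$. We take the norm, multiply by $e^{\phi_t}$ and integrate:
$$\frac{\dd^2\ell_e}{\dd t^2}(0)=\int_e\big(\langle V'+BT,N\rangle^2+\langle V,N\rangle^2+2w+2\langle BV,T\rangle'\big).$$
In the weighted sum, the last terms cancel by \eqref{eq:bal}. We conclude with \eqref{eq:green}.
\end{proof}

\subsection{The general case}
Now $S$ is arbitrary.

\begin{corollary}\label{cor:pos}
Let $\mu$ be a nonzero nonnegative relation, and $\xi$ be a tangent vector with $\dd\ell_e(\xi)=0$ for all edges $e$ of $G_\mu$. Then $\hess(\sum\mu_e\ell_e)(\xi,\xi)\geq0$. In case of equality, $\xi$ is a motion of the marked points that fixes every vertex of $G_\mu$.
\end{corollary}

\begin{proof}
Passing to the orientation cover, we may assume that $S$ is orientable. If $\partial S\neq\emptyset$, we double $S$, we add one marked point on each component of $\partial S$, and we extend $u$ by reflection. The extension is a lifting of the union of $G_\mu$, its mirror image and $\partial S$. By Proposition~\ref{prop:maxwell}, its bending $\hat\mu$ is a relation on the double.

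We double a path tangent to $\xi$, keeping the new points on $\partial S$. As the boundary lengths are fixed, $\sum\hat\mu_e\ell_e$ equals $2\sum\mu_e\ell_e$ plus a constant along this path. Its velocity $(B,v)$ is invariant under the reflection, so $BT$ and $V$ are tangent to $\partial S$ along $\partial S$. Hence the edges in $\partial S$, which are the only ones with negative weight, contribute nothing to the formula of Proposition~\ref{prop:hess}.

In all cases, then, the Hessian is a sum of nonnegative terms. Suppose it vanishes. Then $B=0$, because $u>0$. Moreover $v_p$ is tangent to every edge of $G_\mu$ at $p$, so $v_p=0$ at a vertex of degree at least $3$. Such a vertex exists since $\chi(G_\mu)<0$. Finally, $\dd\ell_e(\xi)=0$ shows that $|v_p|$ takes the same value at both ends of each edge, and $G_\mu$ is connected.
\end{proof}

\part{The Morse property}

\section{Points without rattlers}

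A \emph{stress} at a point of $\teich(S,P)$ is a nonzero nonnegative relation $\mu$ on the graph of systolic arcs. A \emph{rattler} of $\mu$ is a point of $P$ that is not a vertex of $G_\mu$. The next statement holds for all $S$ and all $n$.

\begin{theorem}\label{thm:general}
Suppose that no stress at $x\in\teich(S,P)$ has a rattler. If $x$ is not eutactic, then it is regular. If $x$ is eutactic with $k$ systolic arcs, then it is a nondegenerate critical point. Its index is the rank of the $\dd\ell_e$, and lies between $k-n$ and $k-1$.
\end{theorem}

\begin{proof}
Corollary~\ref{cor:pos} gives the hypothesis of Lemma~\ref{lem:morse}. At a eutactic point, the space of relations has dimension between $1$ and $n$ by Propositions~\ref{prop:maxwell} and~\ref{prop:fill}.
\end{proof}

When $n=1$ a stress cannot have a rattler. This proves case (1) of Theorem~\ref{thm:three}.

\section{The critical points for one marked point}

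\subsection{Regular polygons}
A face is a \emph{regular polygon} if its lifts are the convex polygons spanned by equally spaced points on a circle, on a horocycle about a cusp, or on a curve equidistant from a component of $\partial\tilde S$. In each case the diagonals are longer than the sides. A regular polygon with $l$ sides of length $d$ has angles $\theta$ given by
\begin{equation}\label{eq:angle}
\sin(\theta/2)\cosh(d/2)=c,
\end{equation}
where $c=\cos(\pi/l)$ if there is no hole, and $c=\cosh(b/2l)$ if there is a hole of length $b\geq0$. It exists if and only if $\cosh(d/2)>c$, and it is then unique.

\begin{lemma}\label{lem:regular}
A geodesic graph whose faces are regular polygons carries a relation with positive coefficients. Conversely, if $\mu$ is a stress and $G_\mu$ has only one vertex, then the faces of $G_\mu$ are regular polygons.
\end{lemma}

\begin{proof}
On each regular polygon, take the linear function equal to $1$ at the vertices. These functions agree along the edges. Each one decreases as one moves from the midpoint of a side towards the center or the hole. So they form a lifting with positive bendings.

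Conversely, the lifting of $\mu$ takes a single positive value at all the vertices of a lifted face. These vertices therefore lie on a circle, a horocycle or an equidistant curve, and by convexity they follow each other along it. If the face has no hole, the curve is a circle, for otherwise the side joining the two extreme vertices would be longer than the others. As all sides have the same length, the face is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Combine Theorem~\ref{thm:general} and Lemma~\ref{lem:regular}.
\end{proof}

\subsection{Existence}
The next lemma recognizes systolic arcs, for any $n$.

\begin{lemma}\label{lem:recog}
Let $G$ be a geodesic graph with convex lifted faces, whose edges all have length $d$. Assume that any two distinct marked points of a closed lifted face are either joined by an edge or at distance greater than $d$. Then the systolic arcs are exactly the edges of $G$.
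\end{lemma}

\begin{proof}
Let $[x,y]$ lift a systolic arc that is not an edge. Its length is at most $d$, so it lies in no closed lifted face. It has no marked point in its interior, so it crosses an edge. Let $[a,b]$ be the first edge it crosses. Then $|xa|\geq d=|ab|$, and \eqref{eq:cross} gives $|yb|<|xy|$, a contradiction.
\end{proof}

Consider $k$ simple loops at $p$, disjoint away from $p$, that cut $S$ into disks with at least three sides and once-holed disks. For each face $f$, let $l_f$ be its number of sides and $c_f$ be its constant in \eqref{eq:angle}.

\begin{proposition}
At most one critical point of $\sys_p$ has these loops as systolic loops. There is one if and only if the equation
$$\sum_fl_f\arcsin\Big(\frac{c_f}{\cosh(d/2)}\Big)=\pi$$
has a solution $d>0$ with $\cosh(d/2)>\max c_f$, and then $d$ is the critical value. A solution always exists when $\partial S$ is empty.
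\end{proposition}

\begin{proof}
The equation says that the regular polygons of side $d$ close up around $p$. When they do, their sides are the systolic loops by Lemma~\ref{lem:recog}, and Theorem~\ref{thm:one} applies. The left-hand side decreases strictly to $0$. When $\partial S$ is empty, it tends to $\pi(1-\chi(S))>\pi$ as $d\to0$.
\end{proof}

\begin{remark}
For maximal systems of loops this is the equation of \cite[Theorem~1.2]{Gen}. DeBlois and Romanelli (\cite{DR}) observed that it may have no solution when one boundary component is very long.
\end{remark}

\section{Two and three marked points}

\subsection{Faces without hole}

\begin{lemma}\label{lem:4pi}
Suppose that a rattler $x$ of a stress $\mu$ lies in a face of $G_\mu$ without hole. Then the angles of this face add up to at least $4\pi$. In case of equality, the segments from $x$ to the vertices cut the face into equilateral triangles.
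\end{lemma}

\begin{proof}
In each of these triangles the side opposite to $x$ is systolic, so it is a shortest side. Hence the angle at $x$ is at most half the sum of the other two, with equality only if the triangle is equilateral. The angles at $x$ add up to $2\pi$.
\end{proof}

\subsection{Faces with a cusp}\label{sec:cusp}
Set $s=\sinh(d/2)$. A regular $l$-gon of side $d$ with a cusp lifts to the convex hull of the points $2sj+i$ ($j\in\Z$) of the upper half-plane, with deck transformation $z\mapsto z+2sl$. Its angles satisfy $\cot(\theta/2)=s$. Recall that the distance $\delta$ between $z$ and $z'$ satisfies
$$4\sinh^2(\delta/2)=|z-z'|^2/(\mathrm{Im}\,z\ \mathrm{Im}\,z').$$

\begin{lemma}\label{lem:cusp}
If $\mu$ is a stress and $G_\mu$ has only one vertex, then no rattler of $\mu$ lies in a face with a cusp.
\end{lemma}

\begin{proof}
The face is a regular $l$-gon by Lemma~\ref{lem:regular}. Let $y>1$ be the height of a rattler in the model above. Its loop around the cusp has length at least $d$, so $y\leq l$, and thus $l\geq2$. Its distance to the nearest vertex is at least $d$, so $s^2+(y-1)^2\geq4ys^2$. Therefore
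$$s^2\leq\frac{(y-1)^2}{4y-1}<\frac{l-1}4 .$$
If $l\geq4$, then $l\theta\leq2\pi$ gives $s\geq\cot(\pi/l)\geq l/4$, a contradiction.

Since $\chi(G_\mu)<0$, the vertex has at least four corners, each of angle at least $\alpha$. Note that $2\sin(\alpha/2)=\sin(\theta/2)$. If $l=3$, then $s^2<1/2$ gives $\theta>109^\circ$ and $\alpha>48^\circ$, so $3\theta+\alpha>2\pi$. If $l=2$, then $s^2<1/4$ gives $\theta>2\arctan2$ and $\alpha>2\arctan\frac12$, so $2\theta+2\alpha>2\pi$. Both are impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}
Let $n=2$ and $\partial S=\emptyset$. The support of a stress with a rattler would have one vertex, so its angles would add up to $2\pi$. Lemmas~\ref{lem:4pi} and~\ref{lem:cusp} exclude this, and Theorem~\ref{thm:general} applies.

Let $n=3$ and $S$ be closed. We only have to consider a point where some stress $\mu$ has a rattler. Then $G_\mu$ has at most two vertices, so its angles add up to at most $4\pi$. By Lemma~\ref{lem:4pi} it has a single face, and the systolic arcs triangulate $S$ with vertex set $P$. The point is eutactic by Lemma~\ref{lem:regular}. There are $k=9-3\chi(S)$ systolic arcs, and at most three independent relations by Propositions~\ref{prop:maxwell} and~\ref{prop:fill}. As $k-3=\dim\teich(S,P)$, we get $K=0$ in Lemma~\ref{lem:morse}. So the point is nondegenerate of index $k-3$.\qed

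\part{Degenerate critical points}

\section{First examples}

\subsection{A criterion}

\begin{lemma}\label{lem:deg}
Let $G$ be a geodesic graph with vertex set $P'\subsetneq P$, which carries a relation with positive coefficients and satisfies the hypotheses of Lemma~\ref{lem:recog}. Assume one of the following:
\begin{itemize}
\item Theorem~\ref{thm:three} applies to $(S,P')$;
\item $S$ is closed, and each vertex has two corners in the same face.
\end{itemize}
Then the given point is a degenerate critical point of $\sys_P$.
\end{lemma}

\begin{proof}
The image of the point in $\teich(S,P')$ is eutactic. We claim that it is a nondegenerate critical point of $\sys_{P'}$. This is clear in the first case. In the second case, suppose that a stress $\mu$ has a rattler $p\in P'$. A path through a face of $G$ between two corners at $p$ is an essential loop disjoint from $G_\mu$. This contradicts Proposition~\ref{prop:fill}, so Theorem~\ref{thm:general} applies. In both cases the index is at least $-\chi(G)>0$.

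Near our point, $\sys_P$ is the pullback of $\sys_{P'}$. So $\sys_P-d=|b|^2-|a|^2$ in a chart $(a,b,z)$, where $z$ records the positions of the points of $P-P'$. Every neighborhood of a point $(0,0,z)$ contains a sphere of $\{\sys_P<d\}$ that cannot be contracted in this set within the chart. This does not happen at a regular point. The points $(0,0,z)$ are thus critical and not isolated, hence degenerate.
\end{proof}

By Proposition~\ref{prop:fill}, the convexity required in Lemma~\ref{lem:recog} follows from the existence of the positive relation.

\subsection{Tori with one hole}
For Theorem~\ref{thm:sharp}(1), glue the opposite sides of the right-angled regular quadrilateral with a hole of length $2$. By \eqref{eq:angle} we have $\cosh(d/2)=\sqrt2\cosh(1/4)$, so $d<1.9$. The distance $h$ from the vertices to the boundary satisfies $\cosh h=\sinh(d/2)/\sinh(1/4)$, so $h>2.1$. A second marked point close to the boundary is at distance greater than $d$ from the vertices and from its own translates. Lemma~\ref{lem:deg} applies.

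For Theorem~\ref{thm:sharp}(2), glue the opposite sides of the regular hexagon with a cusp and angles $2\pi/3$. There are two vertices, and $d=\log3$. Put the third point at $4i$ in the model of \S\ref{sec:cusp}. It is at distance at least $\log4$ from the vertices. It is at distance greater than $d$ from its translates because $4<6$. Lemma~\ref{lem:deg} applies again.

\subsection{Uniform maps}
From now on $S$ is closed. A \emph{map} is an embedded graph whose faces are disks. We call it \emph{uniform} if the list $l_1,\dots,l_q\geq3$ of the sizes of the faces around a vertex is the same at all vertices, up to order. Suppose there are $\nu$ vertices. The left-hand side of
\begin{equation}\label{eq:unif}
\sum_{j=1}^q\arcsin\Big(\frac{\cos(\pi/l_j)}{\cosh(d/2)}\Big)=\pi
\end{equation}
decreases from $\pi(1-\chi(S)/\nu)$ to $0$, so there is a unique solution $d$. The regular polygons of side $d$ then define a hyperbolic metric on $S$. The map carries a positive relation by Lemma~\ref{lem:regular}.

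Every closed surface other than the sphere has a map with one vertex and one face. We may split a vertex of degree $q_1+q_2-2$ into two adjacent vertices of degrees $q_1$ and $q_2$. By repeating this, we get a one-face map with $\nu$ vertices of degree $q$ whenever $\nu(q-2)=2-2\chi(S)$.

\subsection{Four points}
We prove Theorem~\ref{thm:sharp}(3). We first find a uniform map on $S$ with three vertices, whose faces are $t\leq2$ triangles and one large face. If $\chi(S)\equiv1\pmod 3$, splitting gives such a map with $t=0$.

Otherwise $\chi(S)=3\chi_0-2(t+1)$, with $t\in\{1,2\}$ and $\chi_0\leq1$. Take the closed surface of Euler characteristic $\chi_0$ with the same orientability as $S$, and a map on it with one vertex and one face. Add $t$ loops, each bounding a monogon. Choose a disk containing the centers of the $t+1$ faces. Take the cyclic triple cover that is trivial outside this disk and branched at the centers, with monodromies $(1,-1)$ or $(1,1,1)$. This cover is homeomorphic to $S$, and the lifted map is as required.

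The angles of the large face add up to $6\pi-3t\alpha>4\pi$. Cut this face into isosceles triangles from its center. Their base angles exceed their apex angle, so the circumradius exceeds $d$. We put the fourth point at the center and apply Lemma~\ref{lem:deg}.

\section{Arbitrarily many points}

We prove Theorem~\ref{thm:sharp}(4). Suppose that infinitely many pairs $(g,n)$ are exceptions. Take a sequence of distinct ones along which $n/g$ tends to some $\kappa\in[0,\infty]$, and $g$ is constant or tends to infinity. For each value of $\kappa$ we construct degenerate critical points far enough in the sequence, which is a contradiction. Note that $g\to\infty$ if $\kappa<\infty$.

\subsection{The case $\kappa=0$}
Set $\nu=n-1\geq3$. Consider a graph with vertex set $\Z/\nu\Z$ and with $k_i$ edges between $i$ and $i+1$, where $k_i\in\{k,k+1\}$ and $\sum k_i=\nu+2g-1$. Along the sequence $k\to\infty$.

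By a theorem of Xuong (\cite{Xuo}), a connected graph has a one-face orientable embedding as soon as the edges outside some spanning tree form a connected graph and are even in number. Here a path through all the vertices is such a tree. So our graph is a one-face map on $S$.

We build the face from triangles around a center. To a side joining the vertices $i$ and $j=i\pm1$ we assign a triangle with base $d$ and other sides $R_i,R_j$. Let $\psi_{ij}$ be its angle at $i$, and let $\varphi_i$ be its angle at the center when $j=i+1$. Each edge occurs twice on the face. So the triangles define a smooth hyperbolic metric if
\begin{equation}\label{eq:ring}
k_{i-1}\psi_{i,i-1}+k_i\psi_{i,i+1}=\pi\quad\text{for all }i,\qquad\sum_ik_i\varphi_i=\pi .
\end{equation}

We solve these equations in the variables $\eta=2e^{-d/2}$ and $y_i=e^{(R_i-d)/2}$, on the compact convex set
$$\Omega=\{\,1\leq k\eta\leq2,\quad1\leq y_i\leq2^\nu\nu,\quad y_i/2\leq y_{i+1}\leq2y_i\,\}.$$
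With $2\sigma=R_i+R_j+d$, the half-angle formulas read
$$\sin^2\frac{\psi_{ij}}2=\frac{\sinh(\sigma-R_i)\sinh(\sigma-d)}{\sinh R_i\sinh d},\qquad\sin^2\frac{\varphi_i}2=\frac{\sinh(\sigma-R_i)\sinh(\sigma-R_j)}{\sinh R_i\sinh R_j}.$$
They give
$$\psi_{ij}=\eta\,a_{ij}\frac{y_j}{y_i},\qquad\varphi_i=\frac{\eta\,b_i}{y_iy_{i+1}},$$
where $a_{ij}$ and $b_i$ are continuous on $\Omega$. These functions tend to $1$ as $k\to\infty$, uniformly on $\Omega$ and in $\nu$.

Given $(\eta,y)\in\Omega$, consider the matrix whose nonzero entries are $M_{i,i-1}=k_{i-1}a_{i,i-1}$ and $M_{i,i+1}=k_ia_{i,i+1}$. Let $Q$ be its Perron eigenvalue, and set $\eta'=\pi/Q$. Let $y'$ be the positive eigenvector normalized by
$$\eta'\sum_i\frac{k_ib_i}{y_i'y_{i+1}'}=\pi .$$
The map $(\eta,y)\mapsto(\eta',y')$ is continuous, and its fixed points solve \eqref{eq:ring}. We check that it preserves $\Omega$.

The row sums of $M$ show that $Q\sim2k$, so $k\eta'\to\pi/2$. Let $x$ be the largest ratio $y_j'/y_i'$ with $j=i\pm1$. The corresponding row $i$ gives $x+1/x\leq2+o(1)$, so $x\to1$. The normalization now reads $\sum1/(y_i'y_{i+1}')\to2$. Hence $\min y_i'\leq\nu$, and $\max y_i'\leq2^\nu\nu$. Since $\nu\geq3$, for each $i$ the sum contains three terms equivalent to $(y_i')^{-2}$. Therefore $(y_i')^2\geq3/2-o(1)$. So $\Omega$ is preserved, and Brouwer's theorem gives a solution of \eqref{eq:ring}. It satisfies $R_i>d$ and $\psi_{ij}\sim\eta\sim\alpha(d)$.

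On the face, take the hyperbolic cosine of the distance to the center. It equals $\cosh R_i$ at every corner of the vertex $i$, so it defines a lifting. Its bendings are positive, because the center lies on the inner side of each edge. In particular the face is convex.

It remains to bound the diagonals. As $\alpha/2<\psi_{ji}<\pi/2$, the distance $h$ from a corner to the radius through an adjacent corner satisfies
$$\sinh h=\sinh d\,\sin\psi_{ji}>\sinh d\,\sin(\alpha/2)=\sinh(d/2).$$
A diagonal has to leave the two triangles at each of its ends through such a radius. So it is longer than $d$. We put the last marked point at the center and apply Lemma~\ref{lem:deg}.

\subsection{The case $0<\kappa<8$}
On a circle of radius $r$, there are $l'\geq2$ equally spaced points at mutual distances greater than $d$ as soon as
\begin{equation}\label{eq:circle}
\sinh r\,\sin(\pi/l')>\sinh(d/2).
\end{equation}
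A regular $l$-gon of side $d$ has circumradius $R$ given by $\sinh R\,\sin(\pi/l)=\sinh(d/2)$, and inradius at least $R-d/2$. Take $r$ slightly less than $R-d$. If $l\to\infty$ and $d$ has a positive finite limit, we find that the polygon holds $(1-o(1))\,le^{-d}$ points at distance greater than $d$ from each other and from the vertices. Any nonempty subset of them can be used in Lemma~\ref{lem:deg}. We apply this to two families of uniform maps.

\emph{First family.} Fix $q\geq3$, and write $2g-2=(q-2)W-F$ with integers $W$ and $1\leq F\leq q-2$. If $F\equiv q\pmod2$, set $F_0=F$. Otherwise $W$ and $F$ are even, and we set $F_0=F-1$. In both cases $q=2g_0+F_0$ with $g_0\geq1$.

Glue the opposite sides of a $(4g_0+2)$-gon, and add $F_0-1$ parallel copies of an edge. We get a map of genus $g_0$ with $F_0$ faces, whose $q$ edges all join the same two distinct vertices. Each face has as many corners at one vertex as at the other.

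Over a closed orientable surface of positive genus, all branching data with even total branching are realized by a connected cover (\cite{EKS}). We take a cover of degree $W$ branched over the centers of the faces, each center having one preimage. If $F_0=F-1$, we give one of the centers two preimages of degree $W/2$ instead. The total branching $F_0W-F$ is even.

The lifted map is uniform, with $2W$ vertices, $qW$ edges and $F$ faces, so its genus is $g$. As $F<q$, each vertex has two corners in the same face. Every face has at least $W$ sides, so \eqref{eq:unif} gives $e^{-d}\to\tan^2(\pi/2q)$. There are $2qW$ sides in all, and $2W\sim4g/(q-2)$. This settles every $\kappa$ in
$$I_q=\Big(\frac4{q-2},\ \frac4{q-2}\big(1+q\tan^2\frac\pi{2q}\big)\Big).$$

For $q\geq5$ we have $q(q-3)\tan^2(\pi/2q)>1$. Indeed the value is $1.05\ldots$ for $q=5$, and it exceeds $\pi^2/8$ for $q\geq6$. So $I_q$ contains $(4/(q-2),4/(q-3)]$, and these intervals cover $(0,2]$. Moreover $I_4\supset(2,3]$ and $I_3=(4,8)$.

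\emph{Second family.} The quotient of the trihexagonal tiling by its translations is a map on the torus with three vertices, two triangles and one hexagon. Take a cyclic cover of degree $g$, totally branched over the centers of the hexagon and of one triangle. We get a uniform map of genus $g$ with $3g$ vertices and list $3,3g,6g,6g$. Each vertex has two corners in the unique $6g$-gon.

Write $\cosh(d/2)=1/\sin\omega$ with $0<\omega<\pi/2$. In the limit, \eqref{eq:unif} becomes $3\omega+\arcsin(\frac12\sin\omega)=\pi$. So $\omega>\pi/4$, and $e^{-d}=\tan^2(\omega/2)>1/6$. The two large faces have $9g$ sides in all. This settles $3<\kappa<9/2$, which contains the remaining interval $(3,4]$.

\subsection{The case $8\leq\kappa\leq\infty$}
Take a one-face map with $\nu=2g-1$ vertices of degree $4$. Its face is the regular right-angled $4\nu$-gon, whose side $\ell$ and inradius $r$ satisfy
$$\cosh(\ell/2)=\sqrt2\cos(\pi/4\nu),\qquad\sqrt2\,\cosh r\,\sin(\pi/4\nu)=1 .$$
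Choose $j\geq2$ with $(2j-1)\nu<n\leq(2j+1)\nu$, and divide each edge into $j$ parts of length $d=\ell/j$. The new graph has $(2j-1)\nu$ vertices, and keeps its lifting with positive bendings.

The angles of the polygon are right, and nonadjacent sides are at distance at least $\ell$. So nonconsecutive vertices of the subdivided face are at distance greater than $d$. It suffices to fit $2\nu$ more points in the face.

If $g$ is constant, this is possible because $d\to0$. If $g\to\infty$, then $e^{-\ell/2}\to\sqrt2-1$. We use a circle of radius slightly less than $r-\ell/2$ about the center. By \eqref{eq:circle}, the number of points at mutual distances greater than $\ell/2\geq d$ that it carries is asymptotic to
$$\frac{\pi\sinh(r-\ell/2)}{\sinh(\ell/4)}\sim4\nu\sqrt{\sqrt2-1}>2.5\,\nu .$$
Lemma~\ref{lem:deg} applies. This completes the proof of Theorem~\ref{thm:sharp}.\qed

\end{document}
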